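\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}

\title{Parametric Recognizability by Colouring the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
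The B\"uchi-Bruy\`ere theorem identifies the sets definable in $(\Z;0,1,+,V_k,\leq)$ with those that finite automata recognize in base $k$. Kaszycki, Mansutti and Starchak recently made this correspondence uniform in the base: formulas in which the base is a parameter $t$ have the same power as symbolic automata whose labels are Presburger formulas in $t$ and the current digits.

We give a short, self-contained proof of their theorem. In one direction we work with finite colourings of $\Z^n$ in which the colour of $k\bx+\bd$ is determined by the colour of $\bx$ and the digits $\bd$. These pass through a quantifier in one step, and they are insensitive to padding. In the other direction we evaluate each label inside the subgroup $k^i\Z$, with no preprocessing of the label or of the automaton.

The new translation also lowers the quantifier prefix from $\exists^*\forall^*\exists^*$ to the optimal $\exists^*\forall^*$. Ultimate periodicity of the set of bases satisfying a sentence is the case $n=0$ of the construction. Finally, we observe that adding $x\mapsto t\cdot x$ makes already the existential fragment undecidable.
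\end{abstract}

\section{Introduction}\label{sec:intro}

For an integer $k\geq2$, let $V_k(x,y)$ say that $x\neq0$ and that $y$ is the largest power of $k$ dividing $x$. The B\"uchi-Bruy\`ere theorem~\cite{Buchi,BHMV} states that a set of tuples is definable from addition, order and $V_k$ exactly when a finite automaton recognizes its base-$k$ expansions. The automaton depends on $k$, and so does its alphabet. Kaszycki, Mansutti and Starchak showed that one \emph{symbolic} automaton, whose transitions are labelled by Presburger formulas that may mention the base, serves for all $k$ at once.

\begin{theorem}[Parametric recognizability {\cite[Theorem~1.2]{KMS}}]\label{thm:main}
Let $\mathcal F$ assign a set $\mathcal F(k)\subseteq\Z^n$ to each base $k\geq2$. Some formula of parametric B\"uchi arithmetic defines $\mathcal F$ if and only if some parametric symbolic automaton recognizes $\mathcal F$. Both translations are effective.
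\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem. The definitions are recalled in Section~\ref{sec:prelim}.

\subsection{Earlier work on the B\"uchi-Bruy\`ere theorem}

For a fixed base, the standard proof~\cite{BHMV} builds automata by closure properties and describes runs by formulas, storing the run in the digits of auxiliary integers. Haase and R\'o\.zycki~\cite{HR}, refining a construction of Villemaire~\cite{Villemaire}, showed that $\exists^*\forall^*$ formulas suffice and existential ones do not. Kovalyov~\cite{Kovalyov} recently formalized the standard proof in order to axiomatize the theory. For a variable base, Haase and Mansutti~\cite{HM} decided whether an existential sentence holds in some base, and whether it holds in all bases. Automata labelled by first-order formulas over a fixed structure were given logical characterizations by B\`es~\cite{Bes}, who related them to the Feferman-Vaught theorem.

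\subsection{Some complications of the parametric proof}

The only proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{KMS}, which adapts the standard argument. Its translation from formulas first reduces the atoms to five basic automata. It then uses determinization, product, complementation and projection of symbolic automata. Projection destroys invariance under repetition of the sign digit, so each projection is followed by a repair procedure, which adds a gadget for every sign pattern and every simple path.

The converse translation begins by making the automaton padding-invariant, deterministic and complete. It extracts digits by a case distinction on the sign. It then eliminates the quantifiers from each label, in order to rescale inequalities and congruences separately. The result is an $\exists^*\forall^*\exists^*$ formula.

\subsection{Our contributions}

Our proof rests on two observations.

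First, the induction on formulas need not mention words. We construct maps $f_k$ from $\Z^n$ to a finite set such that $f_k(k\bx+\bd)$ depends only on $k$, $f_k(\bx)$ and the digit vector $\bd$. A quantifier turns $f_k$ into $\bx\mapsto\{f_k(\bx,y):y\in\Z\}$, which has the same property because every integer has the form $ky+e$ with $e$ a digit. This one step does the work of projection and determinization. Of the repair procedure there remains only the computation of the colours of the vectors in $\{0,-1\}^n$.

Second, $k^i\Z$ is a definable ordered group isomorphic to $\Z$. Any label can therefore be evaluated at position $i$ by restricting its quantifiers to $k^i\Z$.

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:colourings}--\ref{sec:arith}. It uses no outside result, not even quantifier elimination for Presburger arithmetic. With quantifier elimination, we also obtain the next two theorems. The first removes one quantifier block from the bound in~\cite{KMS}.

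\begin{theorem}\label{thm:ea}
Every parametric symbolic automaton, and hence every formula of parametric B\"uchi arithmetic, is effectively equivalent to an $\exists^*\forall^*$ formula.
\end{theorem}

The second is~\cite[Theorem~1.3]{KMS}, where it is obtained by a separate fixpoint algorithm.

\begin{theorem}\label{thm:periodic}
The bases in which a given sentence of parametric B\"uchi arithmetic holds form an ultimately periodic set, and this set can be computed from the sentence.
\end{theorem}

Our last statement is proved for the $\exists^*\forall^*$ fragment in~\cite[Theorem~1.4]{KMS}, by simulating counter machines. Our argument is shorter and reaches the existential fragment, but it relies on the unsolvability of Hilbert's tenth problem. Nothing else in the paper depends on it.

\begin{theorem}\label{thm:mul}
It is undecidable whether an existential sentence of parametric B\"uchi arithmetic extended with $x\mapsto t\cdot x$ holds in some base. In particular, this map is not definable in parametric B\"uchi arithmetic.
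\end{theorem}

Several ingredients are borrowed. For a fixed base, our recurrence is Cobham's description of automatic sequences by uniform substitutions~\cite{Cobham}; see~\cite{BHMV} for higher dimensions. Treating a quantifier by taking the set of all colours is the subset construction, in the form used for types in the composition method~\cite{Shelah}. The colourings for atoms come from the usual automata~\cite{WB,GHW,KMS}. The coding of runs by one integer per state is classical~\cite{Buchi,Villemaire,BHMV}, and the idea of evaluating a label on digits scaled by $k^i$ is from~\cite{KMS}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\geq2$ is a base and $D_k=\{0,\dots,k-1\}$ is its set of digits. Operations on vectors are taken coordinatewise. We allow $n=0$, in which case $\Z^n$ consists of the empty tuple. Our definitions are those of~\cite{KMS}, written with tuples in place of valuations.

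\subsection{Parametric B\"uchi arithmetic}

Formulas are built with $\lnot$, $\land$ and $\exists$ from atoms $\ba\cdot\bx\leq b$ and $V_t(x,y)$, where $\ba$ and $b$ are integer constants. In base $k$, the variables range over $\Z$ and $V_t$ is read as $V_k$. A formula $\varphi$ with free variables among $x_1,\dots,x_n$ \emph{defines} the function
\[
  \sem{\varphi}(k)=\{\bx\in\Z^n:\varphi(\bx)\text{ holds in base }k\}.
\]

\subsection{Labels and Presburger conditions}

A \emph{label} is a first-order formula over the signature $\{0,1,+,t,\leq\}$. In base $k$ it is evaluated in $\Z$, with the constant $t$ equal to $k$.

Consider a condition on the base $k$, on a tuple of digits, and on elements of some finite sets that do not depend on $k$. We call it \emph{Presburger} if, for each choice of these elements, a single label expresses it for all bases and all digits. Presburger conditions are effectively closed under Boolean connectives and under quantification over a digit. They are also closed under quantification over a fixed finite set, which is a finite disjunction or conjunction. A map into a fixed finite set is \emph{Presburger} if its graph is.

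\subsection{Number encodings}

Call $\bs\in\{0,-1\}^n$ a \emph{sign vector}, and put $\hat\bs=(1-k)\bs\in\{0,k-1\}^n$. Thus
\begin{equation}\label{eq:sign}
  \bs=k\bs+\hat\bs .
\end{equation}
\emph{Encodings} in base $k$ are the following words over $D_k^n$: the one-letter word $\hat\bs$ encodes $\bs$, and if $w$ encodes $\bx$, then $w\bd$ encodes $k\bx+\bd$. This is the $k$'s complement notation, most significant digit first. Put
\[
  d_i(\bx)=\floor{\bx/k^i}-k\floor{\bx/k^{i+1}}\in D_k^n .
\]
Repeated division with remainder gives the following.

\begin{fact}\label{fact:enc}
A vector $\bx$ has an encoding of length $m+1$ if and only if $-k^m\leq x_j<k^m$ for all $j$. That encoding is then $d_m(\bx)\cdots d_0(\bx)$.
\end{fact}

\subsection{Parametric symbolic automata}

A \emph{parametric symbolic automaton} is a tuple $\A=(Q,q_0,F,\delta)$. Here $Q$ is a finite set of states, $q_0\in Q$, $F\subseteq Q$, and each $\delta(q,q')$ is a label with free variables among $x_1,\dots,x_n$. In base $k$, it \emph{accepts} the word $\bd_m\cdots\bd_0$ if there are states $r_{m+1},\dots,r_0$ such that
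\begin{equation}\label{eq:run}
  r_{m+1}=q_0,\qquad r_0\in F,\qquad \bd_i\text{ satisfies }\delta(r_{i+1},r_i)\quad(0\leq i\leq m).
\end{equation}
It \emph{recognizes} the function $\Lang(\A)$ that maps $k$ to the set of vectors having at least one encoding accepted in base $k$. The automaton may be non-deterministic, and it may accept some encodings of a vector while rejecting others.

\section{The parametric B\"uchi-Bruy\`ere theorem}\label{sec:main}

We introduce colourings in Section~\ref{sec:colourings}, and prove the two directions of Theorem~\ref{thm:main} in Sections~\ref{sec:toaut} and~\ref{sec:arith}. Theorems~\ref{thm:ea} and~\ref{thm:periodic} follow in Section~\ref{sec:consequences}.

\subsection{Colourings}\label{sec:colourings}

\begin{definition}
A \emph{colouring} of $\Z^n$ consists of a finite set $C$ and maps $f_k\colon\Z^n\to C$, one for each base $k$, with two properties.
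\begin{enumerate}
\item[(C1)] There is a Presburger map $(k,c,\bd)\mapsto\tau_k(c,\bd)\in C$ such that
\[
  f_k(k\bx+\bd)=\tau_k(f_k(\bx),\bd)\qquad\text{for all }k\geq2,\ \bx\in\Z^n,\ \bd\in D_k^n .
\]
\item[(C2)] For each sign vector $\bs$, the map $k\mapsto f_k(\bs)$ is Presburger.
\end{enumerate}
The colouring \emph{decides} $\varphi$ with the set $F\subseteq C$ if $\sem\varphi(k)=f_k^{-1}(F)$ for all $k$.
\end{definition}

To \emph{compute} a colouring means to compute $C$, $F$, and labels witnessing (C1) and (C2).

\begin{example}
The maps $f_k(x)=x\bmod 3$ form a colouring, with $\tau_k(c,d)=(ck+d)\bmod 3$. The product $ck$ is harmless: a separate label is written for each $c\in\{0,1,2\}$, and in it $ck$ is a linear term in $t$.
\end{example}

\subsection{From formulas to symbolic automata}\label{sec:toaut}

\begin{lemma}\label{lem:colour}
For every formula $\varphi(x_1,\dots,x_n)$, one can compute a colouring that decides it.
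\end{lemma}

\begin{proof}
We use induction on $\varphi$, for all $n$ simultaneously.

\smallskip
\emph{The atom $\ba\cdot\bx\leq b$.}
Let $N=1+|b|+\sum_j|a_j|$, and let $\langle z\rangle$ be the point of $C=\{-N,\dots,N\}$ nearest to $z\in\Z$. Put $f_k(\bx)=\langle\ba\cdot\bx\rangle$ and $F=\{c\in C:c\leq b\}$. Since $|b|<N$, these decide the atom. For $\bd\in D_k^n$ we have $|\ba\cdot\bd|\leq(k-1)N$, and hence
\[
  \langle kz+\ba\cdot\bd\rangle=\bigl\langle k\langle z\rangle+\ba\cdot\bd\bigr\rangle\qquad(z\in\Z).
\]
Indeed, this is trivial if $|z|\leq N$, both sides are $N$ if $z>N$, and both are $-N$ if $z<-N$. So (C1) holds with $\tau_k(c,\bd)=\langle ck+\ba\cdot\bd\rangle$. Property (C2) holds because $f_k$ does not depend on $k$.

\smallskip
\emph{The atom $V_t(x,y)$.}
Here $x$ and $y$ are among the $x_j$, possibly equal. Colour $\bx$ by the pair of truth values of $y=0$ and $V_k(x,y)$. For digits $d$ and $e$,
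\begin{align*}
  ky+e=0 &\iff y=0\land e=0,\\
  V_k(kx+d,\,ky+e) &\iff (d\neq0\land y=0\land e=1)\ \lor\ (d=0\land V_k(x,y)\land e=0).
\end{align*}
This gives (C1). On sign vectors $V_k(x,y)$ is false, since $y\leq0$. Their colours therefore do not depend on $k$, which gives (C2).

\smallskip
\emph{Connectives.}
For a negation, replace $F$ by $C\setminus F$. For a conjunction, colour $\bx$ by the pair of its two colours, and take the product of the two sets $F$.

\smallskip
\emph{The formula $\exists y\,\psi(\bx,y)$.}
Let $C,f_k,\tau_k,F$ be given for $\psi$. Take the subsets of $C$ as new colours, and put
\[
  g_k(\bx)=\{f_k(\bx,y):y\in\Z\},\qquad
  T_k(S,\bd)=\{\tau_k(c,(\bd,e)):c\in S,\ e\in D_k\}.
\]
The formula holds at $\bx$ exactly when $g_k(\bx)$ meets $F$. The map $T_k$ is Presburger, as its definition quantifies only over colours and a digit. Every integer has the form $ky+e$ with $e\in D_k$, so
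\[
  g_k(k\bx+\bd)=\{f_k(k\bx+\bd,\,ky+e):y\in\Z,\ e\in D_k\}=T_k(g_k(\bx),\bd).
\]
This is (C1). For (C2), we claim that $g_k(\bs)$ is the least set $S\subseteq C$ such that
\begin{equation}\label{eq:least}
  f_k(\bs,0)\in S,\qquad f_k(\bs,-1)\in S,\qquad T_k(S,\hat\bs)\subseteq S .
\end{equation}
By~\eqref{eq:sign} and (C1), the set $g_k(\bs)$ satisfies~\eqref{eq:least}. Conversely, let $S$ satisfy~\eqref{eq:least}, and put $Y=\{y:f_k(\bs,y)\in S\}$. Then $Y$ contains $0$ and $-1$. It is closed under $y\mapsto ky+e$ for every digit $e$, because~\eqref{eq:sign} gives $f_k(\bs,ky+e)=\tau_k(f_k(\bs,y),(\hat\bs,e))$. Every integer has an encoding, so $Y=\Z$, that is, $g_k(\bs)\subseteq S$. This proves the claim.

Condition~\eqref{eq:least} is Presburger in $k$ and $S$, by the induction hypothesis and because each coordinate of $\hat\bs$ is $0$ or $t-1$. Saying that $S$ is the least such set only adds a quantifier over the subsets of $C$. Hence (C2) holds.
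\end{proof}

\begin{lemma}\label{lem:toaut}
For every formula $\varphi$, one can compute an automaton $\A$ with $\Lang(\A)=\sem\varphi$.
\end{lemma}

\begin{proof}
Take $C,f_k,\tau_k,F$ from Lemma~\ref{lem:colour}. The states are the colours and a new initial state $q_0$, and the accepting set is $F$. For $c,c'\in C$, let
\[
  \delta(q_0,c)=\bigvee_{\bs\in\{0,-1\}^n}\bigl(\bx=\hat\bs\land f_t(\bs)=c\bigr),
  \qquad
  \delta(c,c')=\bigl(\tau_t(c,\bx)=c'\bigr).
\]
These are labels by (C2) and (C1). Transitions into $q_0$ are labelled by a false formula. By induction on the length, every encoding of a vector $\bx$ has exactly one run from $q_0$, and this run ends in $f_k(\bx)$. So $\A$ accepts all encodings of the vectors in $\sem\varphi(k)$, and no other encodings.
\end{proof}

\subsection{From symbolic automata to formulas}\label{sec:arith}

The formula $P(p):=V_t(p,p)$ says that $p$ is a power of the base. For such $p$ we use the following abbreviations. The last column gives their meaning when $p=k^i$, for integers of either sign.
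\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
  \text{Notation} & \text{Definition} & \text{Meaning}\\ \hline
  p\mid y & y=0\lor\exists r\,(V_t(y,r)\land p\leq r) & y\in p\Z\\
  \floor{z}_p & \text{the }y\text{ with }p\mid y\text{ and }y\leq z<y+p & p\cdot\floor{z/p}\\
  p^+ & \text{the least }p'>p\text{ with }P(p') & kp\\
  z[p] & \floor{z}_p-\floor{z}_{p^+} & p\cdot d_i(z)\\
  p\in z & V_t(\floor{z}_p,p) & d_i(z)\neq0
\end{array}
\]
Given a label $\lambda(\bx)$, form $\lambda^p(\bx)$ as follows: replace $1$ by $p$, replace $t$ by $p^+$, replace each free $x_j$ by $x_j[p]$, and restrict every quantifier to the multiples of $p$. Multiplication by $p$ is an isomorphism from $(\Z;0,1,+,k,\leq)$ onto $(p\Z;0,p,+,kp,\leq)$. Therefore, in base $k$ and for $p=k^i$,
\begin{equation}\label{eq:shift}
  \lambda^p(\bx)\text{ holds}\iff d_i(\bx)\text{ satisfies }\lambda .
\end{equation}

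\begin{lemma}\label{lem:toformula}
For every automaton $\A$, one can compute a formula $\varphi$ with $\sem\varphi=\Lang(\A)$.
\end{lemma}

\begin{proof}
Let $\A=(Q,q_0,F,\delta)$. We use a variable $u$ for the position of the sign digit, and a variable $z_q$ for the positions at which the run is in state $q$. Let $\varphi(\bx)$ be
\begin{equation}\label{eq:phi}
\begin{aligned}
  \exists u\,\exists (z_q)_{q\in Q}\ \Bigl[\,& P(u)\ \land\ \bigwedge_{j}(-u\leq x_j<u)\ \land\ \bigvee_{q\in F}(1\in z_q)\ \land\ \bigwedge_{q\neq q_0}(u^+\notin z_q)\ \land{}\\
  &\forall p\,\Bigl(P(p)\land p\leq u\to\bigwedge_{q\in Q}\Bigl(p\in z_q\to\bigvee_{q'\in Q}\bigl(p^+\in z_{q'}\land\delta(q',q)^p(\bx)\bigr)\Bigr)\Bigr)\Bigr].
\end{aligned}
\end{equation}

Suppose that $\A$ accepts in base $k$ an encoding of $\bx$ of length $m+1$, with a run as in~\eqref{eq:run}. Put $u=k^m$, and let $z_q$ be the sum of the $k^i$ with $r_i=q$. Then $k^i\in z_q$ exactly when $r_i=q$. All conjuncts of~\eqref{eq:phi} hold, by Fact~\ref{fact:enc} and~\eqref{eq:shift}.

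Conversely, suppose that~\eqref{eq:phi} holds with $u=k^m$. By Fact~\ref{fact:enc}, the word $d_m(\bx)\cdots d_0(\bx)$ encodes $\bx$. Choose $r_0\in F$ with $1\in z_{r_0}$. Given $i\leq m$ and a state $r_i$ with $k^i\in z_{r_i}$, the second line of~\eqref{eq:phi} and~\eqref{eq:shift} provide a state $r_{i+1}$ such that $k^{i+1}\in z_{r_{i+1}}$ and $d_i(\bx)$ satisfies $\delta(r_{i+1},r_i)$. At the end $u^+\in z_{r_{m+1}}$, which forces $r_{m+1}=q_0$. These states satisfy~\eqref{eq:run}.
\end{proof}

Lemmas~\ref{lem:toaut} and~\ref{lem:toformula} complete the proof of Theorem~\ref{thm:main}.

\subsection{Quantifier prefixes and decision problems}\label{sec:consequences}

We now bring in Presburger's theorem.

\begin{fact}[\cite{Presburger}]\label{fact:qe}
Every formula over $(\Z;0,1,+,\leq)$ is effectively equivalent to a Boolean combination of linear inequalities and linear congruences with constant moduli.
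\end{fact}

A congruence is existentially definable, and its negation is a disjunction of congruences. So every label is effectively equivalent to an existential one, with $t$ treated as a variable. Applying this to the negation shows that it is also effectively equivalent to a universal one.

The only obstacle to an $\exists^*\forall^*$ form of~\eqref{eq:phi} is then the universal quantifier in the definition of $p^+$. We avoid it by guessing a number with digits $11\cdots1$ and reading $p^+$ from that number.

\begin{proof}[Proof of Theorem~\ref{thm:ea}]
Take all labels to be universal. In~\eqref{eq:phi}, add existentially quantified variables $v$ and $h$, and the conjunct
\begin{equation}\label{eq:ruler}
  P(v)\ \land\ u<v\ \land\ \forall p\,\bigl(P(p)\land p\leq v\to p\notin(h-p)\bigr).
\end{equation}
For $p=k^i$, the condition $p\notin(h-p)$ says that $k$ divides $\floor{h/p}-1$, that is, $d_i(h)=1$. For any power $u$, the values $v=ku$ and $h=1+k+\dots+v$ satisfy~\eqref{eq:ruler}. The new conjunct thus leaves the meaning of $\varphi$ unchanged.

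Assume~\eqref{eq:ruler}, and let $p\leq u$ be a power of $k$. Then $h$ has digit $1$ at both $p$ and $kp$. Hence $\floor{h}_p-p=kp\cdot\floor{h/(kp)}$, and the last factor is congruent to $1$ modulo $k$. It follows that
\[
  p^+\text{ is the unique }p'\text{ with }V_t(\floor{h}_p-p,\ p').
\]
Formula~\eqref{eq:phi} uses $p^+$ only for powers $p\leq u$, so we may adopt this as the definition of $p^+$.

The formula $p\mid y$ is existential. Hence, wherever they occur, the terms $\floor{z}_p$, $p^+$ and $z[p]$ are the unique solutions of existential formulas. If a term $\sigma$ is the unique solution of an existential formula $G(y)$, then $\theta(\sigma)$ is equivalent to $\forall y\,(G(y)\to\theta(y))$, which is universal whenever $\theta$ is. Likewise, restricting a universal quantifier to the multiples of $p$ puts $p\mid y$ in a premise and keeps the formula universal. So, after all abbreviations are removed, the formula following the initial existential block is universal.

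The statement about formulas follows from Lemma~\ref{lem:toaut}.
\end{proof}

\begin{remark}
One alternation is necessary. In each fixed base, some set of natural numbers is definable in B\"uchi arithmetic over $\N$ but not by an existential formula~\cite[Theorem~1]{HR}. Existential quantifiers over $\Z$ add no power, since one can split on signs and use $V_k(-x,y)\Leftrightarrow V_k(x,y)$. So the existential fragment is not expressively complete, and by negation neither is the universal one.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Apply Lemma~\ref{lem:colour} with $n=0$. The empty tuple is a sign vector, so by (C2) we can compute a Presburger formula in $t$ that expresses $f_t()\in F$. By Fact~\ref{fact:qe}, it is effectively equivalent to a Boolean combination of inequalities and congruences in the single variable $t$. From these one reads off a threshold and a period.
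\end{proof}

In particular, by passing to the existential closure, one can decide whether a formula is satisfiable in some base, and whether it is satisfiable in every base.

\section{Adding multiplication by $t$}\label{sec:mul}

We now allow terms $t\cdot x$, read as $kx$ in base $k$. They make the multiplication of digits existentially definable. The argument uses the congruence $(T^b-1)/(T-1)\equiv b\pmod{T-1}$. Congruences of this kind are a standard device in work on Hilbert's tenth problem; see~\cite{Denef,Pheidas}.

\begin{lemma}\label{lem:mul}
There is an existential formula $\mathrm{Mul}(a,b,c)$ of the extended language such that, for all $k\geq2$ and $a,b,c\in D_k$, it holds in base $k$ if and only if $ab=c$.
\end{lemma}

\begin{proof}
Write $K\cdot z$ for the term $t\cdot(t\cdot z)-z$, so that $K=k^2-1$ in base $k$. Write $z\equiv z'$ for $\exists y\,(z-z'=K\cdot y)$. Let $\mathrm{Mul}(a,b,c)$ say that there are $p,M,A,B$ with
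\begin{gather*}
  P(p),\qquad p\mid M,\qquad 0\leq M<t\cdot p,\\
  K\cdot B=p-1,\qquad K\cdot A=M-a,\qquad B\equiv b,\qquad A\equiv c .
\end{gather*}
Note that all digits, and all products of two digits, lie in $\{0,\dots,K-1\}$.

Suppose that the formula holds. The first line gives $M=a'p$ for a digit $a'$. Since $p\equiv1$ and $M\equiv a$, we get $a'\equiv a$, and so $a'=a$. Then $KA=a(p-1)=KaB$, so $A=aB$. Hence $c\equiv ab$, and therefore $c=ab$.

Conversely, if $ab=c$, take $p=k^{2b}$, $M=ap$, $B=\sum_{i<b}k^{2i}$ and $A=aB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mul}]
By Matiyasevich's theorem~\cite{Matiyasevich}, it is undecidable whether a finite system of equations of the forms $a=1$, $a+b=c$ and $ab=c$ has a solution in $\N$. Any solution consists of digits once the base is large enough. Given a system, replace each equation $ab=c$ by $\mathrm{Mul}(a,b,c)$, add $0\leq a<t\cdot1$ for each unknown $a$, and quantify all unknowns existentially. By Lemma~\ref{lem:mul}, the resulting sentence holds in some base exactly when the system is solvable.

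If $x\mapsto t\cdot x$ were definable in parametric B\"uchi arithmetic, Theorem~\ref{thm:periodic} would decide this problem.
\end{proof}

\section{Conclusion}

Parametric recognizability follows from one recurrence, $f_k(k\bx+\bd)=\tau_k(f_k(\bx),\bd)$, and one isomorphism, $\Z\cong k^i\Z$. The same proof shows that making the base a parameter costs no quantifier alternation, although multiplication by the base is no longer definable. We have made no attempt to keep the automata small. For economical automata for inequalities, and for an implementation, we refer to~\cite[Section~5]{KMS}.

\end{document}
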